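# Zero-Error Source-Channel Coding over Broadcast and Relay Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transmission of a finite-alphabet source with exactly zero probability of error is studied for networks in which each terminal has its own side information and its own noisy channel. The source-channel capacity of the broadcast channel is determined, for any number of receivers, in terms of the asymptotic spectrum of graphs. The formula contains the known zero-error theorems on compound channels and compound side information, and it is single-letter for perfect graphs. For one receiver, it gives a necessary and sufficient condition for separation to be optimal. Under conditionally independent observations, decode-and-forward is then shown to attain the zero-error capacity of: i) acyclic networks in which all terminals decode; ii) degraded acyclic networks; and iii) degraded relay channels with interference whose source-relay link is perfect.

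## I. Introduction

When a vanishing probability of error is allowed, the problem of sending one source to several receivers with side information is well understood. Tuncel [1] showed that the largest number of source symbols per use of a broadcast channel is
$$\max_{p(x)}\min_k \frac{I(X;Y_k)}{H(S|S_k)} .$$
Gündüz, Erkip, Goldsmith and Poor [2] reached the same rate by binning separately for each receiver and decoding backward. They also extended the result to physically degraded relay networks, building on the decode-and-forward (DF) scheme of Cover and El Gamal [3].

Here we require the probability of error to be zero. A channel is then described by its confusability graph [4], and side information by its characteristic graph [5]. Two extreme cases of the broadcast problem have been solved in terms of graph capacities. Gargano, Körner and Vaccaro [6] treated several channels without side information. Simonyi [7] treated several kinds of side information with a noiseless channel. Versions with uninformed decoders are given in [8].

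These two results cannot simply be combined. Nayak, Tuncel and Rose [9] showed that separate source and channel coding is suboptimal under zero error, even for one receiver. They bounded the joint rate using the Lovász number and gave conditions under which separation is optimal. To our knowledge, no matching characterization of the joint rate was known for one receiver or for several. For the zero-error relay channel, the closest work is the color-and-forward scheme of Chen and Devroye [10].

We determine the zero-error source-channel capacity of the broadcast channel. The answer resembles Tuncel's formula, with two differences. Mutual information is replaced by a family of functions indexed by the asymptotic spectrum of graphs, due to Zuiddam [11] and Vrana [12]. In addition, the channel input distribution must be allowed to depend on the type of the source sequence. We then obtain zero-error counterparts of the degraded relay theorems in [2] and [3].

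These problems contain Shannon's graph capacity problem, and we do not solve that problem. Our results reduce the network problems exactly to parameters of the individual graphs. They can be evaluated whenever those parameters are known.

Section II gives the model. Section III uses the point-to-point channel to introduce the graph parameters and the main idea. Section IV states the results for broadcast channels and acyclic networks, and Section V treats the relay channel with interference. Section VI concludes. The longer proofs are in the Appendices.

Logarithms are to base 2, except for $\ln$. We write $u\simeq v$ if two vertices are equal or adjacent. In the strong product $G\boxtimes G'$, we have $(u,u')\simeq(v,v')$ if and only if $u\simeq v$ and $u'\simeq v'$. The $n$th strong power is $G^n$, the complement is $\overline G$, and the independence number is $\alpha(G)$. We put $\Theta(G)=\sup_n\alpha(G^n)^{1/n}$.

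For an $n$-type $P$ on a set $V$, the type class is $\mathcal T_P^n$, and $G^n[P]$ is the subgraph of $G^n$ that it induces. There are at most $(n+1)^{|V|}$ types, and
$$(n+1)^{-|V|}\,2^{nH(P)}\le|\mathcal T_P^n|\le 2^{nH(P)}.$$

## II. Problem Setup

The network has terminals $T_0,\dots,T_K$, and all alphabets are finite. Terminal $T_0$ observes a memoryless source $S\in\mathcal S$ with full support. Terminal $T_k$, $k\ge1$, observes side information $S_k$ drawn from $p(s_k|s)$.

Each $T_j$ with $j<K$ has a channel input $X_j\in\mathcal X_j$. Each later terminal $T_k$ receives an output $Y_{jk}$ through a memoryless link $p(y_{jk}|x_j)$. An absent link has a constant output. The side information variables are conditionally independent given $S$, and the link outputs are conditionally independent given the inputs. Some of $T_1,\dots,T_K$ are designated as destinations.

**Definition 1.** An $(m,n)$ *code* consists of

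1. an encoder that maps $S^m$ to $X_0^n$;
2. for each $1\le j<K$, functions that produce the input of $T_j$ at each time from $S_j^m$ and the outputs it has received earlier;
3. for each destination $T_k$, a decoder that maps $S_k^m$ and all outputs received by $T_k$ to an estimate of $S^m$.

**Definition 2.** A code is *zero-error* if every estimate equals $S^m$ with probability one. The *zero-error source-channel capacity* $r^*$ is the supremum of $m/n$ over such codes.

The *graph* of a conditional distribution joins two distinct inputs if some output has positive probability under both. Let $G_k$ be the graph of $p(s_k|s)$, and let $\Gamma_{jk}$ be the graph of $p(y_{jk}|x_j)$.

In the *broadcast channel*, only $T_0$ transmits and all other terminals are destinations. We then write $\mathcal X$ and $\Gamma_k$ for $\mathcal X_0$ and $\Gamma_{0k}$. Only the marginals matter in this case, so no independence assumption is needed. An encoder $\varphi:\mathcal S^m\to\mathcal X^n$ admits zero-error decoders if and only if, for every $k$,
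$$s\ne s',\quad s\simeq s'\text{ in }G_k^m\quad\Longrightarrow\quad\varphi(s)\not\simeq\varphi(s')\text{ in }\Gamma_k^n. \tag{1}$$
Concatenating zero-error codes gives a zero-error code.

## III. Point-to-Point Channel: Codes as Independent Sets

The *asymptotic spectrum* $\Delta$ is the set of nonnegative graph parameters $f$ that are additive under disjoint union, multiplicative under $\boxtimes$, equal to 1 on a single vertex, and monotone. Monotone means that $f(G)\le f(G')$ whenever some map from $V(G)$ to $V(G')$ sends distinct nonadjacent vertices to distinct nonadjacent vertices. In particular, $f\ge\alpha$, and $f=1$ on complete graphs. The Lovász number $\vartheta$ [13] belongs to $\Delta$.

For an $n$-type $P$, define
$$I_f(G,P)=\lim_{l\to\infty}\frac{\log f(G^{ln}[P])}{ln},\qquad C(G,P)=\lim_{l\to\infty}\frac{\log\alpha(G^{ln}[P])}{ln}.$$
The second quantity is the Shannon capacity within a type [14]. Körner's graph entropy [15] is $H_\kappa(G,P)=\min I(X;Z)$, where $X\sim P$ and $Z$ is a random independent set of $G$ containing $X$.

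We use the following published facts. The first is from [11] and the others are from [12].

- **(F1)** $\Theta(G)=\min_{f\in\Delta}f(G)$.
- **(F2)** The limits above equal the corresponding suprema over $l$. The function $I_f(G,\cdot)$ extends to a concave function of all distributions, with $0\le I_f(G,P)\le H(P)$. Its modulus of continuity depends only on $|V(G)|$.
- **(F3)** If $P$ has marginals $P_1$ and $P_2$, then $I_f(G\boxtimes G',P)\le I_f(G,P_1)+I_f(G',P_2)$. Equality holds when $P$ is a product distribution.
- **(F4)** $\max_P I_f(G,P)=\log f(G)$, $\ \min_f I_f(G,P)=C(G,P)$, and $\max_f I_f(G,P)=H_\kappa(\overline G,P)$.
- **(F5)** The functions $I_f$, $f\in\Delta$, form a convex set.

The analogue of conditional entropy is
$$H_f(G,Q)=H(Q)-I_f(G,Q).$$
Its maximum over $f$ is the complementary graph entropy $\overline H(G,Q)=H(Q)-C(G,Q)$ [16].

The diagonal of $G\boxtimes\overline G$ is an independent set. Hence (F3) and (F4) give
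$$I_f(G,P)\ge H(P)-I_f(\overline G,P)\ge H(P)-H_\kappa(G,P).$$
For a perfect graph, the right side equals $H_\kappa(\overline G,P)$ [17]. Therefore
$$I_f(G,P)=C(G,P)=H_\kappa(\overline G,P)\quad\text{for all }f,\text{ if }G\text{ is perfect}. \tag{2}$$

Now consider one receiver with graphs $G$ and $\Gamma$. Condition (1) says that the pairs $(s,\varphi(s))$ form an independent set in $G^m\boxtimes\Gamma^n$. This standard reformulation gives converse bounds. It does not directly give codes, because a large independent set may pair a few source sequences with many channel sequences.

To exclude this, we add a fictitious receiver for which $(s,x)\simeq(s',x')$ exactly when $s=s'$. A set is independent for this receiver precisely when it is the graph of a partial function. A set that is independent for all receivers, real and fictitious, is therefore a partial code.

We find such a set by chaining blocks, so that some receivers decode forward and the others decode backward. Permuted copies of the partial code then cover all source sequences. This also explains why several receivers are no harder than one: a single receiver already requires two graphs.

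## IV. Main Results

A ratio with denominator zero is read as $+\infty$. The letters $Q$ and $P$ denote distributions on the source and input alphabets.

**Theorem 1.** The zero-error source-channel capacity of the broadcast channel is
$$r^*=\inf_Q\ \sup_P\ \min_{1\le k\le K}\ \inf_{f\in\Delta}\ \frac{I_f(\Gamma_k,P)}{H_f(G_k,Q)}. \tag{3}$$

The proof is in Appendix B. For a binary source without side information, (3) becomes $\max_P\min_kC(\Gamma_k,P)$, the compound channel theorem of [6]. For a noiseless binary channel, it says that $1/r^*$ is the largest of the Witsenhausen rates, as in [7].

For one receiver, the formula simplifies. Put $R_f(G)=\max_QH_f(G,Q)$, and let $R(G)=\lim_m\frac1m\log\chi(G^m)$ be the Witsenhausen rate. Separate source and channel coding achieves $\log\Theta(\Gamma)/R(G)$.

**Corollary 1.** Let $K=1$, let $G$ have an edge, and let $\Gamma$ not be complete. Then
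$$r^*=\min_{f\in\Delta}\frac{\log f(\Gamma)}{R_f(G)}. \tag{4}$$
Separation is optimal if and only if a single $f\in\Delta$ satisfies both $f(\Gamma)=\Theta(\Gamma)$ and $R_f(G)=R(G)$.

*Proof.* Fix $Q$ and $r\ge0$. The expression $I_f(\Gamma,P)-rH_f(G,Q)$ is concave and continuous in $P$, and it is affine in $I_f$. By (F5) and the minimax theorem [18], some $P$ makes it nonnegative for all $f$ if and only if $\log f(\Gamma)\ge rH_f(G,Q)$ for all $f$. This gives (4) with an infimum.

The set $\Delta$ is compact under pointwise convergence, being a closed subset of $\prod_G[0,|V(G)|]$. By (F2) and Lemma 2 of Appendix A, $R_f(G)$ is the limit, uniformly in $f$, of
$$\max_Q\frac1m\log\frac{|\mathcal T_Q^m|}{f(G^m[Q])},$$
where $Q$ ranges over $m$-types. Thus $R_f(G)$ is continuous in $f$. It is at least 1, as seen by taking $Q$ uniform on an edge. Hence the infimum is attained.

Applying (4) to the noiseless binary channel gives $R(G)=\max_fR_f(G)$, as in [12]. Since $\Theta(\Gamma)=\min_ff(\Gamma)\ge2$, the last claim follows. ∎

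**Corollary 2.**

i) If, for each $k$, at least one of $G_k$ and $\Gamma_k$ is perfect, then
$$r^*=\inf_Q\sup_P\min_k\frac{C(\Gamma_k,P)}{\overline H(G_k,Q)}.$$
If all the graphs are perfect, the ratio equals the single-letter quantity $H_\kappa(\overline{\Gamma_k},P)/H_\kappa(G_k,Q)$.

ii) If each $\Gamma_k$ is vertex-transitive, then $r^*$ is the smallest of the $K$ point-to-point capacities.

*Proof.* Part i) follows from (2) and (F4). In part ii), concavity and symmetry show that the uniform distribution maximizes $I_f(\Gamma_k,\cdot)$ for all $k$ and $f$ at once. ∎

*Example 1.* The Schläfli graph $G$ has 27 vertices, and both it and its complement are vertex-transitive. It satisfies $\vartheta(G)=3$, $\vartheta(\overline G)=9$ and $\Theta(\overline G)\le7$ [19]. Let every $G_k$ be a copy of $G$ and every $\Gamma_k$ a copy of $\overline G$, with unrelated vertex labelings.

Each receiver alone can be served at rate 1 by a symbol-by-symbol map. Taking $f=\vartheta$ in (4) shows that this is optimal, since $R_\vartheta(G)\ge\log9$. By Corollary 2, $r^*=1$ for any number of receivers and any labelings. Separation achieves at most $\log7/\log9<0.89$.

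*Example 2.* The order of $Q$ and $P$ in (3) matters. Let $\mathcal S=\mathcal X=\{1,\dots,K\}\times\{0,1\}$. Let $G_k$ have the single edge joining $(k,0)$ and $(k,1)$, and let $\Gamma_k=\overline{G_k}$. Uncoded transmission achieves rate 1. However, $I_f(\Gamma_k,P)\le P(\{k\}\times\{0,1\})$ by (F4). Exchanging $\inf_Q$ and $\sup_P$ would therefore give at most $1/K$.

We now allow the terminals to relay.

**Definition 3.** The network is *degraded* if, whenever $j<k<l$, every edge of $G_k$ is an edge of $G_l$ and every edge of $\Gamma_{jk}$ is an edge of $\Gamma_{jl}$.

This holds, in particular, when the side information and the links out of each terminal are stochastically degraded in the order of the terminals.

**Theorem 2.** Suppose that all of $T_1,\dots,T_K$ are destinations, or that the network is degraded and $T_K$ is a destination. Then
$$r^*=\inf_Q\ \sup_{P_0,\dots,P_{K-1}}\ \min_{1\le k\le K}\ \inf_{f\in\Delta}\ \frac{\sum_{j<k}I_f(\Gamma_{jk},P_j)}{H_f(G_k,Q)}, \tag{5}$$
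and this rate is achieved by DF.

*Proof.* Consider the auxiliary broadcast channel with input alphabet $\prod_j\mathcal X_j$ in which receiver $k$ observes $S_k$ and $(Y_{jk})_{j<k}$. Its $k$th channel graph is the strong product of the $\Gamma_{jk}$, $j<k$, with complete graphs in the other coordinates. By (F3), product input distributions are optimal in (3), so its capacity is (5). We show that the network has the same capacity.

Let $\varphi=(\varphi_0,\dots,\varphi_{K-1})$ be a zero-error $(m,n)$ code for the auxiliary channel. Take source blocks $s(1),\dots,s(B)$. In channel block $b+j$, let $T_j$ send $\varphi_j(s(b))$. By the end of channel block $b+k-1$, terminal $T_k$ has received all outputs that concern $s(b)$. By induction on $k$, it decodes $s(b)$ in time to forward it. The rate is $Bm/((B+K-1)n)$, which tends to $m/n$.

Conversely, take a zero-error network code. For each source symbol and each terminal, fix a side information value of positive probability. For each link and each input symbol, fix an output of positive probability. Call these the reference values. Let $\varphi_j(s)$ be the input sequence of $T_j$ when the source sequence is $s$ and all observations take their reference values.

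Suppose that $\varphi$ violates (1) for receiver $k$ and sequences $s\ne s'$. Construct two runs of the network, with sources $s$ and $s'$, in which $T_1,\dots,T_{k-1}$ observe reference values. Since the network is acyclic, each $T_j$ with $j<k$ sends $\varphi_j(s)$ in the first run and $\varphi_j(s')$ in the second. Terminal $T_k$ can then be given the same side information and the same outputs in both runs. By conditional independence, both runs have positive probability. This is a contradiction if $T_k$ is a destination.

In the degraded case, every $T_l$ with $l>k$ can also be given the same side information and the same outputs from $T_0,\dots,T_{k-1}$ in both runs. Use reference values on the remaining links. By induction on $l$, each of $T_k,\dots,T_K$ has identical observations and inputs in the two runs. Then $T_K$ errs in one of them. Hence $\varphi$ is a zero-error code for the auxiliary channel. ∎

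As a special case, take a primitive relay channel with conditionally independent outputs and a noiseless relay link of rate $R_0=\log|\mathcal X_1|$. If every edge of $\Gamma_{01}$ is an edge of $\Gamma_{02}$, its zero-error capacity is
$$\max_P\min\{C(\Gamma_{01},P),\ C(\Gamma_{02},P)+R_0\}. \tag{6}$$

The converse uses independence only to ensure that joint supports are products of marginal supports. That condition cannot be dropped. Let the destination observe the pentagon channel, let the relay observe both the input and the destination's output, and let $R_0=1$. The relay can resolve the two remaining candidates at every time, so the capacity is $\log5$. Expression (6) gives only $\log(2\sqrt5)$.

## V. Extension to the Relay Channel with Interference

So far, signals from different terminals have not interfered. We now consider sending a message over the three-terminal model of [3], with transition law
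$$p(y_1|x,x_1)\,p(y|x,x_1).$$
Here $x$ and $x_1$ are the source and relay inputs, and $y_1$ and $y$ are the relay and destination outputs. The relay input is a function of the relay's past outputs.

Let $\Gamma_{x_1}$ be the graph on $\mathcal X$ of $p(y_1|\cdot,x_1)$. Let $\Gamma$ be the graph on $\mathcal X\times\mathcal X_1$ of $p(y|x,x_1)$.

**Definition 4.** The channel is *degraded* if $x\simeq x'$ in $\Gamma_{x_1}$ implies $(x,x_1)\simeq(x',x_1)$ in $\Gamma$. Its source-relay link is *perfect* if each $\Gamma_{x_1}$ is perfect and the members of each clique of $\Gamma_{x_1}$ have a common possible output.

For example, every deterministic source-relay link is perfect.

**Theorem 3.** The rate
$$\max_{P(x,x_1)}\min\Big\{\sum_{x_1}P(x_1)\,C\big(\Gamma_{x_1},P(\cdot|x_1)\big),\ C(\Gamma,P)\Big\} \tag{7}$$
is achievable with zero error. If the channel is degraded and its source-relay link is perfect, then (7) is the zero-error capacity.

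The proof is in Appendix C. Beyond degradedness, nothing is assumed about the destination's graph. The joint distribution in (7) shows that the source and the relay can cooperate coherently without any error.

## VI. Conclusion

We have characterized the zero-error source-channel capacity of broadcast channels with side information, including the point-to-point case. The proof treats an encoder as a set that is independent in several graphs at once. It builds that set by forward and backward decoding.

We have also shown that DF is optimal for acyclic networks in which every terminal decodes, for degraded acyclic networks, and for a class of degraded relay channels with interference. Non-degraded networks with dedicated relays remain open. So do networks in which one terminal's observation restricts the noise seen by another.

## Appendix A: Covering and Chaining

The first lemma is the standard covering argument of Ahlswede [20]. The second makes an estimate from [12] explicit.

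**Lemma 1.** Let a finite group act transitively on a finite set $U$, and let $D\subseteq U$ be nonempty. Then $U$ is covered by at most $(|U|/|D|)\ln|U|+1$ translates of $D$.

*Proof.* Choose $L$ independent uniform translates. The expected number of uncovered points is at most $|U|e^{-L|D|/|U|}$. This is less than 1 when $L>(|U|/|D|)\ln|U|$. ∎

**Lemma 2.** For every $f\in\Delta$ and every $n$-type $P$ on $V=V(G)$,
$$nI_f(G,P)-|V|\log(n+1)\le\log f(G^n[P])\le nI_f(G,P).$$

*Proof.* The upper bound is part of (F2). For the lower bound, Lemma 1 covers $\mathcal T_P^{ln}$ by
$$L\le(n+1)^{l|V|}\,l\,n\,\ln|V|+1$$
permuted copies of $(\mathcal T_P^n)^l$. Assign each sequence to one copy that contains it. Monotonicity, additivity and multiplicativity give $f(G^{ln}[P])\le L\,f(G^n[P])^l$. Take logarithms, divide by $l$, and let $l\to\infty$. ∎

The next two lemmas are a form of the construction and theorem of Gargano, Körner and Vaccaro [6]. We include proofs because the construction is also needed for Theorem 3.

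**Lemma 3.** Let $a,b:U\to\mathbb Z_L$ and $B\ge1$. There are $\sigma_0,\dots,\sigma_B\in\mathbb Z_L$ such that the set $\mathcal C$ of sequences $(u_1,\dots,u_B)\in U^B$ satisfying
$$a(u_1)=\sigma_0,\qquad a(u_{t+1})-b(u_t)=\sigma_t\quad(1\le t<B),\qquad b(u_B)=\sigma_B$$
has size at least $|U|^B/L^{B+1}$. Two distinct members of $\mathcal C$ have equal values of $a$ in the first position where they differ. They have equal values of $b$ in the last such position.

*Proof.* The size bound is the pigeonhole principle. On $\mathcal C$, the value $a(u_t)$ is determined by the earlier entries, and $b(u_t)$ is determined by the later entries. ∎

For graphs $A_1,\dots,A_J$ on a common vertex set $V$, let $\alpha_N$ be the largest size of a set that is independent in every $A_j^N$. This sequence is supermultiplicative. Hence
$$\Theta(A_1,\dots,A_J):=\sup_N\alpha_N^{1/N}=\lim_N\alpha_N^{1/N}.$$

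**Lemma 4.** If one group acts transitively on $V$ by automorphisms of every $A_j$, then $\Theta(A_1,\dots,A_J)=\min_j\Theta(A_j)$.

*Proof.* Let $\theta$ denote the minimum, which is clearly an upper bound. We argue by induction on $J$.

Put $U=V^N$. By the induction hypothesis, some subset of $U$ of size at least $\theta^N2^{-o(N)}$ is independent in $A_1^N,\dots,A_{J-1}^N$. Another subset of at least that size is independent in $A_J^N$.

The $N$th power of the group acts transitively on $U$. Lemma 1 therefore gives maps $a,b:U\to\mathbb Z_L$ with $L\le|U|\theta^{-N}2^{o(N)}$ such that:

- each class of $a$ is independent in $A_1^N,\dots,A_{J-1}^N$;
- each class of $b$ is independent in $A_J^N$.

Take $\mathcal C$ from Lemma 3. Two distinct members are nonadjacent in $A_j^{NB}$ for $j<J$ because of their first difference. They are nonadjacent in $A_J^{NB}$ because of their last difference. Thus
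$$\Theta(A_1,\dots,A_J)\ge\big(|U|^B/L^{B+1}\big)^{1/(NB)}.$$
Let $B\to\infty$ and then $N\to\infty$. ∎

## Appendix B: Proof of Theorem 1

Let $\rho$ denote the right side of (3).

*Converse:* Take a zero-error $(m,n)$ code, and let $\varphi^N$ be its $N$-fold concatenation. Fix $Q$, and choose $Nm$-types $Q_N\to Q$.

There is an $Nn$-type $P_N$ such that the set $D_N$ of sequences in $\mathcal T_{Q_N}^{Nm}$ whose codewords have type $P_N$ satisfies
$$\log|D_N|\ge NmH(Q_N)-O(\log N).$$
By (1), the pairs $(s,\varphi^N(s))$ with $s\in D_N$ are independent in $G_k^{Nm}[Q_N]\boxtimes\Gamma_k^{Nn}[P_N]$. Since $f\ge\alpha$, Lemma 2 gives, for all $k$ and $f$,
$$\log|D_N|\le NmI_f(G_k,Q_N)+NnI_f(\Gamma_k,P_N).$$
Pass to a subsequence along which $P_N\to P$. By continuity, $mH_f(G_k,Q)\le nI_f(\Gamma_k,P)$ for all $k$ and $f$. Since $Q$ was arbitrary, $m/n\le\rho$.

*Achievability:* Fix $0<r<\rho$ and $\delta>0$. A receiver whose graph $G_k$ has no edges needs no transmission, so we discard it.

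For any other receiver, taking $Q$ uniform on an edge gives $H_f(G_k,Q)=1$. Since $\rho>0$, its graph $\Gamma_k$ is not complete. We can therefore send one bit to that receiver in one channel use.

*Choice of types:* Let $m=\lfloor rn\rfloor$. For each $m$-type $Q$, there is a distribution $P$ with $I_f(\Gamma_k,P)\ge rH_f(G_k,Q)$ for all $k$ and $f$. Round it to an $n$-type $P_Q$. On $V=\mathcal T_Q^m\times\mathcal T_{P_Q}^n$, define
$$A_k=G_k^m[Q]\boxtimes\Gamma_k^n[P_Q],\qquad1\le k\le K.$$
By Lemma 2 and the uniform continuity in (F2),
$$\log f(A_k)\ge mI_f(G_k,Q)+nI_f(\Gamma_k,P_Q)-O(\log n)\ge mH(Q)-o(n).$$
The error terms are uniform in $Q$, $k$ and $f$. By (F1), we can fix $n$ so large that
$$\Theta(A_k)\ge|\mathcal T_Q^m|\,2^{-\delta n}\quad\text{for all }Q\text{ and }k,$$
and also $|\mathcal S|\log(m+1)+2\le\delta n$.

*Partial codes:* Define $A_0$ on $V$ by $(s,x)\simeq(s',x')$ if and only if $s=s'$. This graph is a disjoint union of cliques, and $\Theta(A_0)=|\mathcal T_Q^m|$.

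Permuting the $m$ source coordinates and the $n$ channel coordinates acts transitively on $V$. This action preserves all of $A_0,\dots,A_K$. By Lemma 4, for every sufficiently large $N$ there is a set $\mathcal I_Q\subseteq V^N$ that is independent in all of $A_0^N,\dots,A_K^N$ and satisfies
$$|\mathcal I_Q|\ge|\mathcal T_Q^m|^N\,2^{-2\delta nN}.$$
There are finitely many types $Q$, so one $N$ serves for all of them.

Independence in $A_0^N$ means that distinct members of $\mathcal I_Q$ have distinct source components. Thus $\mathcal I_Q$ is the graph of a function $g_Q$ on a set $D_Q\subseteq(\mathcal T_Q^m)^N$, with $|D_Q|=|\mathcal I_Q|$.

*Completing the codes:* Consider the permutations that act within each of the $N$ source blocks. For $N$ large, Lemma 1 covers $(\mathcal T_Q^m)^N$ by at most $2^{3\delta nN}$ translates $\pi_iD_Q$.

For each $s\in(\mathcal T_Q^m)^N$, choose an index $i(s)$ with $s\in\pi_{i(s)}D_Q$, and put
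$$\psi_Q(s)=g_Q\big(\pi_{i(s)}^{-1}s\big).$$
Each $\pi_i$ is an automorphism of $G_k^{mN}$, and $\mathcal I_Q$ is independent in $A_k^N$. Therefore
$$s\ne s',\quad i(s)=i(s'),\quad s\simeq s'\text{ in }G_k^{mN}\quad\Longrightarrow\quad\psi_Q(s)\not\simeq\psi_Q(s')\text{ in }\Gamma_k^{nN}. \tag{8}$$

*Encoding:* Split a source sequence of length $Mm$ into $M$ blocks. Group the blocks of each type, in order of appearance, into batches of $N$. Fewer than $N$ blocks of each type are left over.

Form a header that contains the type of every block, the index $i(s)$ of every batch, and the leftover blocks in full. It fits in a fixed length of $4\delta nM+O(1)$ bits, where the constant does not depend on $M$. Send the header to each receiver in turn, one bit per channel use.

Then send $\psi_Q(s)$ for every batch, in an order determined by the list of types. Pad this part with a fixed symbol to length $Mn$.

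*Analysis:* Take two distinct source sequences that are adjacent in $G_k^{Mm}$. If their headers differ, receiver $k$ distinguishes the codewords in its header segment.

Otherwise, the two sequences have the same batch positions, the same indices and the same leftover blocks. They must differ in some batch, and (8) shows that receiver $k$ distinguishes the codewords there. Hence (1) holds.

As $M\to\infty$, the rate tends to $m/(n(1+4K\delta))$. Letting $n\to\infty$, $\delta\to0$ and $r\to\rho$ completes the proof. ∎

## Appendix C: Proof of Theorem 3

Write $C_1(P)$ for the first term in the minimum in (7). By (F2) and (F4), $C(G,\cdot)$ is concave and continuous for every graph $G$.

*Achievability:* The scheme is a zero-error version of block Markov DF [3] with backward decoding [21]. By continuity, we may take $P$ rational. Let $n$ range over lengths for which $P$ is an $n$-type, and put
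$$U=\mathcal T_P^n,\qquad R=\min\{C_1(P),C(\Gamma,P)\}.$$

Fix a relay sequence of the marginal type. On the positions where it equals $x_1$, use a largest independent set of conditional type $P(\cdot|x_1)$ in the corresponding power of $\Gamma_{x_1}$. The product of these sets is a subset of $U$ of size at least $2^{n(R-o(1))}$. Its members share one relay sequence, and the relay can distinguish them when it sends that sequence.

There is also a subset of $U$ of size at least $2^{n(R-o(1))}$ that is independent in $\Gamma^n$.

Both properties are preserved by coordinate permutations. Lemma 1 gives maps $a,b:U\to\mathbb Z_L$ with $L\le|U|\,2^{-n(R-o(1))}$, where the classes of $a$ have the first property and the classes of $b$ have the second. Use the set $\mathcal C$ of Lemma 3 as the message set. In block $t$, the source sends the $\mathcal X$-component of $u_t$.

The relay knows $a(u_1)=\sigma_0$. Whenever it knows $a(u_t)$, it knows the relay component of $u_t$ and sends it. It then decodes $u_t$ and computes $a(u_{t+1})=\sigma_t+b(u_t)$.

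The destination knows $b(u_B)=\sigma_B$. Whenever it knows $b(u_t)$, it decodes $u_t$ and computes $b(u_{t-1})=a(u_t)-\sigma_{t-1}$.

No step can fail. As $B\to\infty$, the rate is at least $R-o(1)$.

*Converse:* Take a zero-error code of length $n$, and let the message $W$ be uniform on $M$ values.

Suppose that two messages could produce the same relay output sequence. The relay would then send the same inputs for both. By degradedness and conditional independence, the two messages could also produce the same destination output. Hence every possible relay output sequence determines $W$.

We now choose the relay outputs ourselves, always within the support of the channel. Given $Y_1^{t-1}$, the input $X_{1,t}$ is fixed. Let $\mu_t$ be the conditional law of $X_t$.

By (2) and the definition of $H_\kappa$, there is a channel from $X_t\sim\mu_t$ to a clique of $\Gamma_{X_{1,t}}$ containing $X_t$ whose mutual information is $C(\Gamma_{X_{1,t}},\mu_t)$. Draw this clique, and let $Y_{1,t}$ be a fixed output that all its members can produce. Let $\Omega$, independent of $W$, denote the randomness used in these draws.

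Let $P$ be the law of $(X_t,X_{1,t})$ averaged over $t$. Data processing and concavity give
$$\log M=I(W;Y_1^n)=\sum_tI(X_t;Y_{1,t}|Y_1^{t-1})\le\sum_t\mathbb E\,C(\Gamma_{X_{1,t}},\mu_t)\le nC_1(P).$$

For fixed $\Omega$, each message determines a joint input sequence that has positive probability in the actual channel. Sequences of distinct messages are distinct and nonadjacent in $\Gamma^n$, since otherwise the destination could confuse them.

Let $\tau$ be the type of the joint input sequence. Given $\Omega$ and $\tau$, there are at most $2^{nC(\Gamma,\tau)}$ possible messages. Since $\mathbb E\tau=P$, concavity gives
$$\log M=H(W|\Omega)\le H(\tau)+n\,\mathbb E\,C(\Gamma,\tau)\le|\mathcal X||\mathcal X_1|\log(n+1)+nC(\Gamma,P).$$

Both bounds hold for the same $P$. Applying them to arbitrarily long concatenations of the code removes the logarithmic term. Hence its rate is at most (7). ∎
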